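\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{Killing spinors on unimodular pseudo-Riemannian solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Span}[1]{\operatorname{Span}\{#1\}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

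\begin{document}
\maketitle

\begin{abstract}
A Riemannian Einstein solvmanifold of nonzero scalar curvature is never unimodular. In indefinite signature there are many unimodular examples, including nilpotent ones with compact quotients.

We determine all unimodular pseudo-Riemannian solvmanifolds that admit a Killing spinor, in every dimension $n\geq2$ and every signature. The spinor need not be invariant, the metric need not be Einstein, and no decomposition of the Lie algebra is assumed. Up to scaling and coverings there are exactly two. Both have dimension seven and signature $(3,4)$, and their cones have holonomy algebra $\lie{spin}(4,3)$.

Both groups contain lattices. Thus, compact solvmanifolds with an invariant metric and a Killing spinor exist in dimension seven and in no other dimension $n\geq2$. No left-invariant metric on a nilpotent Lie group of dimension $n\geq2$ admits a Killing spinor.
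\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C25; \emph{Secondary} 53C27, 53C29, 53C50, 22E25.}
\footnotetext{\emph{Keywords}: Killing spinor, Einstein metric, solvmanifold, nearly parallel $\Gtwo^*$-structure}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}

Let $(M,g)$ be a pseudo-Riemannian spin manifold of dimension $n\geq2$. A nonzero spinor field $\Psi$ is called a Killing spinor if
\[\nabla_X\Psi=\lambda X\cdot\Psi\]
for all vectors $X$ and a constant $\lambda\in\C$, which we always assume to be nonzero. The scalar curvature is then $4n(n-1)\lambda^2$. If $g$ is definite it must be Einstein \cite{BFGK}, but this fails in other signatures \cite{Bohle}.

The complete Riemannian manifolds with Killing spinors were described by Baum \cite{Baum} and B\"ar \cite{Bar}. B\"ar's method is to turn $\Psi$ into a parallel spinor on the cone over $M$ and to apply the classification of holonomy groups. The first step works in any signature \cite{KathHab,Leitner}. The second does not, because the holonomy of an indefinite cone may preserve isotropic subspaces \cite{ACL}.

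We are concerned with solvmanifolds, by which we mean solvable Lie groups with a left-invariant metric. Conti, Rossi and Segnan Dalmasso \cite{CRS} classified those that admit a Killing spinor under the pseudo-Iwasawa hypothesis. This requires the Lie algebra to be an orthogonal semidirect product of a nilpotent ideal and an abelian subalgebra acting symmetrically. They found one family, whose only Einstein members are the hyperbolic half-spaces. Other examples, which are Einstein-Sasaki, are constructed in \cite{CRSSasaki}. None of these groups is unimodular, so none has a quotient by a lattice.

In the Riemannian case this is inevitable, since a unimodular Einstein solvmanifold is flat \cite{Dotti}. In the indefinite case the Einstein equation is no obstacle: there are nilpotent Lie groups with Einstein metrics of nonzero scalar curvature \cite{CR,FFS}. The question is then which unimodular solvmanifolds, and in particular which nilmanifolds, carry Killing spinors. Killing spinors on unimodular Lie groups have been studied in low dimensions in \cite{CRSHarmful}.

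We answer this question completely. For $\epsilon=\pm1$, let $S_\epsilon$ be the simply connected seven-dimensional Lie group with structure equations
\begin{equation}\label{eqn:S}
\begin{gathered}
de^1=e^{51},\quad de^2=-e^{52},\quad de^3=e^{64},\quad de^4=\epsilon e^{63},\\
de^5=de^6=0,\quad de^7=e^{12}+e^{34}-6e^{56},
\end{gathered}
\end{equation}
where $e^{ij}=e^i\wedge e^j$. Let $g_\epsilon$ be the left-invariant metric with quadratic form
\begin{equation}\label{eqn:metric}
\begin{split}
400\,g_\epsilon={}&2\epsilon\bigl((e^1)^2-4e^1e^3-(e^3)^2\bigr)+2\bigl((e^2)^2+4e^2e^4-(e^4)^2\bigr)\\
&-20(e^5)^2-20\epsilon(e^6)^2+\epsilon(e^7)^2.
\end{split}
\end{equation}
Our main result (Theorem~\ref{thm:main}) is that \emph{up to scaling and coverings, $(S_{1},g_{1})$ and $(S_{-1},g_{-1})$ are the only unimodular solvmanifolds that admit a Killing spinor}. Both have compact quotients. To our knowledge, no compact solvmanifold with an invariant metric and a Killing spinor was known before.

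In Section~\ref{sec:cone} we show that the cone over a unimodular solvmanifold with a Killing spinor has no proper invariant parallel distribution, real or complex. This leaves only nearly K\"ahler geometry in dimension six and nearly parallel $\Gtwo$ geometry in dimension seven, in their various real forms. In Section~\ref{sec:six} we exclude dimension six, adapting the description of toric nearly K\"ahler manifolds by Moroianu and Nagy \cite{MN}. The two examples are constructed in Section~\ref{sec:construction}. In Section~\ref{sec:ideals} we show that only one complex Lie algebra can occur in dimension seven. Here we restrict the three-form to abelian ideals, in the spirit of the multi-moment maps of \cite{MS}, and use the obstruction of Conti and Rossi \cite{CR} that all derivations must be traceless. The proof is completed in Section~\ref{sec:main}.

\section{The cone over a unimodular solvmanifold}\label{sec:cone}

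In this section we reduce the problem to dimensions six and seven. Killing spinors lift to coverings, so we consider a simply connected unimodular solvmanifold $(G,g)$ of dimension $n\geq 2$ with a Killing spinor. After multiplying $g$ by a real constant, possibly negative, we have $\lambda=\pm\frac12$. Killing spinors then correspond to parallel spinors on the cone $(\R_+\times G,\,dr^2+r^2g)$, see \cite{Bar,KathHab}.

The cone is a unimodular solvable Lie group. Its Lie algebra is $\R E\oplus\g$, where $E=r\partial_r$ is central. Let $V$ be the complexification of this Lie algebra, and set $N=\dim V=n+1$. We write $\langle\,,\rangle$ for the complex bilinear extension of the cone metric at $r=1$, and $\varepsilon=\langle E,\cdot\rangle$. The Levi-Civita connection of the cone is left-invariant, and for $x,y,z\in V$ it satisfies
\begin{equation}\label{eqn:cone}
\nabla_Ex=\nabla_xE=x,\qquad \langle\nabla_xy,z\rangle+\langle y,\nabla_xz\rangle=2\varepsilon(x)\langle y,z\rangle.
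\end{equation}
We denote its curvature and Ricci operator by $R$ and $\Ric$.

Let $\lie k\subset\lie{so}(V)$ be the complex Lie algebra generated by the operators $\nabla_x$, $x\in\g$. Then $\lie kE=E^\perp$. The group $G$ acts on the finite-dimensional space of parallel spinors, and by Lie's theorem it preserves a line. In a $G$-invariant orthonormal frame, a spinor in this line is a function times a constant spinor $\Psi_0$. It follows that $\lie k$ preserves the line $\C\Psi_0$.

Suppose that $W\subset V$ is an isotropic $\lie k$-invariant subspace. For $y\in W$, the map $x\mapsto\nabla_xy$ takes values in $W$; we denote by $A_y$ its restriction to $W$. Since $[y,x]=\nabla_yx-\nabla_xy$ and $\Tr\ad y=0$, equation~\eqref{eqn:cone} gives
\begin{equation}\label{eqn:trace}
\Tr A_y=\Tr\nabla_y=N\varepsilon(y).
\end{equation}
The curvature operators preserve $W$, so the pair symmetry of $R$ gives $R(W,W)=0$. The next proof uses a trace identity familiar from left-symmetric algebras \cite{Helmstetter}.

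\begin{lemma}\label{lemma:half}
Every nonzero isotropic $\lie k$-invariant subspace $W\subset V$ has dimension $N/2$.
\end{lemma}
\begin{proof}
If $W$ were orthogonal to $E$, it would be orthogonal to $\lie kE=E^\perp$ too, and hence zero. Choose $Y\in W$ with $\varepsilon(Y)=1$ and set $A=A_Y$. For $y\in W$, equation~\eqref{eqn:cone} gives $\varepsilon(Ay)=2\varepsilon(y)$. The identity $R(W,y)Y=0$ reads
\[A_{Ay}=[\nabla_y,A]+AA_y\]
on $W$. Therefore $\Tr(A^jA_{Ay})=\Tr(A^{j+1}A_y)$. By induction and \eqref{eqn:trace},
\[\Tr A^{j+1}=\Tr A_{A^jY}=2^jN,\qquad j\geq0.\]
So all positive powers of $A/2$ have trace $N/2$. This means that $1$ is an eigenvalue of $A/2$ of multiplicity $N/2$, whence $\dim W\geq N/2$.
\end{proof}

\begin{lemma}\label{lemma:irreducible}
The Lie algebra $\lie k$ acts irreducibly on $V$.
\end{lemma}
\begin{proof}
Let $P$ be a symmetric endomorphism commuting with $\lie k$. For $x\in\g$ the operator $P\nabla_x$ is skew-symmetric, so $\langle PE,x\rangle=\langle E,P\nabla_xE\rangle=0$. Hence $PE=cE$ for some $c$, and $Px=\nabla_xPE=cx$. In particular, no proper nonzero invariant subspace is nondegenerate.

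Suppose that $V$ is reducible. Then there is a nonzero isotropic invariant subspace $W$, and $W=W^\perp$ by Lemma~\ref{lemma:half}. We can choose $W$ so that $\Ric(W)=0$. Indeed, $\{v\in V\mid v\cdot\Psi_0=0\}$ is isotropic and invariant, and it contains the image of $\Ric$ because the spinor is parallel. If it is nonzero, we take it as $W$; otherwise $\Ric=0$.

For $v,w\in W$ and $x\in V$, the Bianchi identity gives $R(v,x)w=R(w,x)v$. Taking the trace over $v$, and recalling that $R(\cdot,x)w$ has values in $W$, we find that $R(w,x)$ is traceless on $W$. It is then traceless on $V/W$. Hence the linear form $\tau(x)=\Tr(\nabla_x|_{V/W})$ satisfies
\[\tau([W,V])=0,\qquad\tau(E)=N/2.\]

For $w\in W$, the operators $\nabla_w$ and $\ad w$ agree on $V/W$. By Lie's theorem $V$ has a complete flag of ideals, and this induces a filtration of $V/W$. Consequently $\tau|_W$ is the restriction of a sum $\chi$ of weights of the adjoint representation of $V$. The form $\chi$ vanishes on $E$ and on $[V,V]$. Thus
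\[\tfrac2N(\tau-\chi)=\langle Y,\cdot\rangle,\qquad Y\in W,\quad\varepsilon(Y)=1,\]
and for all $w\in W$, $x\in V$ we have
\[0=\langle Y,[w,x]\rangle=\langle Y,\nabla_wx\rangle=2\varepsilon(w)\langle Y,x\rangle-\langle A_Yw,x\rangle.\]
So $A_Yw=2\varepsilon(w)Y$ and $\Tr A_Y=2$. This contradicts \eqref{eqn:trace}, since $N\geq3$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Either $n=6$ and $\lie k=\lie g_2(\C)$, or $n=7$ and $\lie k=\lie{spin}(7,\C)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:irreducible}, $\lie k$ is semisimple, so it annihilates $\Psi_0$. After a conjugation, it is the complexification of a subalgebra of $\lie{so}(N,\R)$. The condition $\dim\lie kv=N-1$ holds for $v=E$, and therefore for generic $v\in\R^N$. So the corresponding compact group is transitive on the sphere.

The compact connected linear groups that are transitive on spheres are listed in \cite[7.13]{Besse}. Those that are irreducible on $\C^N$ are $\mathrm{SO}(N)$, $\mathrm{Sp}(l)\mathrm{Sp}(1)$, $\Spin(9)$, $\Gtwo$ and $\Spin(7)$. The first two fix no spinor \cite{Wang}. Neither does $\Spin(9)$, under which the spinors of $\R^{16}$ split into irreducible summands of dimensions $44$, $84$ and $128$.
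\end{proof}

We translate this into differential forms, referring to \cite{Bryant,Hitchin,Kath} for the linear algebra. A three-form $\varphi$ on $\C^7$ is \emph{stable} if its orbit is open. It then determines a metric, up to scale, and in a suitable coframe
\begin{equation}\label{eqn:normal}
\varphi=z\wedge\omega+x^{123}+y^{123},\qquad *\varphi\ \propto\ \tfrac12\omega^2+2z\wedge(y^{123}-x^{123}),
\end{equation}
where $\omega=\sum_i x^i\wedge y^i$. The line $\C z$ can be any non-null line of one-forms.

A $\lie k$-invariant $k$-form $\Phi$ on $V$ gives a parallel, hence closed, form $r^k\Phi$ on the cone. For $n=6$ we apply this to the forms \eqref{eqn:normal}, with $z\propto\varepsilon$. We obtain a nondegenerate two-form $\omega$ on $\g\otimes\C$, a splitting $V_+\oplus V_-$ into Lagrangian subspaces, and nonzero forms $\Omega_\pm\in\Lambda^3V_\pm^*$, such that
\begin{equation}\label{eqn:NK}
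d\omega=\Omega_++\Omega_-,\qquad d(\Omega_+-\Omega_-)=\tfrac c2\,\omega^2,\qquad c\neq0.
\end{equation}
For $n=7$, the invariant four-form can be chosen real. It gives a real stable three-form $\varphi$ on $\g$, inducing the metric up to scale, which is \emph{nearly parallel}:
\begin{equation}\label{eqn:NP}
d\varphi\text{ is a nonzero multiple of }*\varphi.
\end{equation}

We will use three elementary facts about a complex unimodular solvable Lie algebra $\g$. First, exact forms of top degree vanish. Second, if $\lie a$ is an abelian ideal, $\gamma$ is a form and $w\in\g$, then
\begin{equation}\label{eqn:restrict}
(d\gamma)|_{\lie a}=0,\qquad (\iota_wd\gamma)|_{\lie a}=w\cdot(\gamma|_{\lie a}),
\end{equation}
where the dot denotes the natural action on $\Lambda\lie a^*$. Third, a maximal abelian ideal is its own centralizer, by Lie's theorem. If its dimension is $l$, it follows that $\dim\g\leq l+l(l+1)/2$. In particular, $\g$ has an abelian ideal of dimension three as soon as $\dim\g\geq6$.

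\section{Nearly K\"ahler structures}\label{sec:six}

In this section we rule out dimension six. The structure equations below are the complex analogue of those of \cite{MN}.

\begin{proposition}\label{prop:six}
Equations \eqref{eqn:NK} have no solution on a complex unimodular solvable Lie algebra of dimension six.
\end{proposition}
\begin{proof}
Let $\lie a$ be an abelian ideal of dimension three. By \eqref{eqn:restrict}, $\Omega_++\Omega_-$ vanishes on $\lie a$. Suppose that $\Omega_+-\Omega_-$ vanishes on $\lie a$ as well. Then $(\iota_w\omega^2)|_{\lie a}=0$ for all $w$, so $\omega|_{\lie a}=0$. Hence $(\iota_w(\Omega_++\Omega_-))|_{\lie a}=0$ for all $w$. The projections of $\lie a$ to $V_+$ and $V_-$ then have rank at most one, which is impossible. So both projections are isomorphisms. If $J=\pm1$ on $V_\pm$, the Lie algebra is $\lie a\oplus J\lie a$.

We work with holomorphic tensors on the complex Lie group. Let $A_1,A_2,A_3$ be the right-invariant vector fields given by a basis of $\lie a$. They commute, preserve all left-invariant tensors, and span the left-invariant distribution $\lie a$. Let $\theta^i,e^i$ be the coframe dual to $A_i,JA_i$. With $(i,j,k)$ running through the cyclic permutations of $(1,2,3)$, we have
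\begin{gather*}
\Omega_++\Omega_-=f\Bigl(e^{123}+\sum\theta^{jk}\wedge e^i\Bigr),\qquad
\Omega_+-\Omega_-=f\Bigl(\theta^{123}+\sum\theta^{i}\wedge e^{jk}\Bigr),\\
\omega=\sum\nu_i\theta^{jk}+\sum\theta^i\wedge\eta_i+\omega_0,\qquad \eta_i=\sum_lC_{il}e^l,\quad \omega_0=-\sum\nu_ie^{jk}.
\end{gather*}
Here $f\neq0$ and the matrix $C$ is symmetric. The functions $f,\nu_i,C_{il}$ and the forms $e^i$, $F^i=d\theta^i$ are basic for $\lie a$. Sorting the terms of \eqref{eqn:NK} by their degree in $\theta$, we find
\begin{gather}
d\nu_i=fe^i,\qquad d\eta_i=\nu_jF^k-\nu_kF^j,\qquad d\omega_0+\sum F^i\wedge\eta_i=fe^{123},\label{eqn:NK1}\\
df=-c\sum\nu_i\eta_i,\qquad fF^i=c(\nu_i\omega_0-\eta_j\wedge\eta_k).\label{eqn:NK2}
\end{gather}

Thus the $\nu_i$ are local coordinates on the space of leaves. The Euler field $\mathcal E=\sum\nu_i\partial/\partial\nu_i$ is the projection of the left-invariant vector field $f^{-1}\sum\nu_iJA_i$. By unimodularity, the latter preserves the left-invariant volume form $f^{-1}\theta^{123}\wedge d\nu_1\wedge d\nu_2\wedge d\nu_3$. Hence
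\[\mathcal Ef=3f.\]
Since $\omega_0=-f^{-2}\sum\nu_i\,d\nu_j\wedge d\nu_k$, we get $d\omega_0=3fe^{123}$. By \eqref{eqn:NK2},
\[\sum F^i\wedge\eta_i=-f^{-1}\omega_0\wedge df-3cf^{-1}(\det C)e^{123}=(3f-3cf^{-1}\det C)e^{123}.\]
The last equation of \eqref{eqn:NK1} therefore becomes
\begin{equation}\label{eqn:det}
3c\det C=5f^2.
\end{equation}

The second equation of \eqref{eqn:NK1} and \eqref{eqn:NK2} give $d(f\eta_i)=0$. So $\partial C_{il}/\partial\nu_m$ is symmetric in all three indices. Differentiating $f\,df=-c\sum\nu_iC_{il}\,d\nu_l$, we obtain
\[\Hess(f^2)=-2c\,(\mathcal E+1)C.\]
The left-hand side is homogeneous of degree four, so $(\mathcal E-4)(\mathcal E+1)C=0$. Along an integral curve of $\mathcal E$ we then have $C=e^{-t}C_1+e^{4t}C_2$ with constant matrices $C_1,C_2$. Hence $\det C$ is a linear combination of $e^{-3t},e^{2t},e^{7t},e^{12t}$. But by \eqref{eqn:det} it is a nonzero multiple of $e^{6t}$, a contradiction.
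\end{proof}

\section{Two solvmanifolds with a Killing spinor}\label{sec:construction}

In this section we show that $(S_\epsilon,g_\epsilon)$ admits a Killing spinor and has compact quotients.

Consider a splitting $\C^7=\mathcal A\oplus\mathcal C$, a basis $\theta^1,\theta^2,\theta^3$ of $\mathcal A^*$, and a three-form
\begin{equation}\label{eqn:associative}
\varphi=m\,\theta^{123}+\sum\theta^i\wedge\omega_i,\qquad \omega_i\in\Lambda^2\mathcal C^*.
\end{equation}
Assume that $m\neq0$ and that the matrix $(\omega_i\wedge\omega_j)$ is nondegenerate. A change of basis of $\mathcal A^*$ gives $m=1$ and $\omega_i\wedge\omega_j=\delta_{ij}\omega_1^2$. This is the usual expression of a stable form adapted to a nondegenerate associative subspace $\mathcal A$ and to $\mathcal C=\mathcal A^\perp$. In that basis, $*\varphi\propto\frac12\omega_1^2+\sum\theta^{jk}\wedge\omega_i$.

It follows that in any basis the metric on $\mathcal A$ is proportional to $(\omega_i\wedge\omega_j)$. Moreover, the multiples of $*\varphi$ are exactly the four-forms
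\begin{equation}\label{eqn:dual}
\psi_0+\sum\theta^{jk}\wedge\omega^i\quad\text{with}\quad\omega^i\in\Span{\omega_1,\omega_2,\omega_3},\quad\omega^i\wedge\omega_l=2m\,\delta_{il}\,\psi_0,
\end{equation}
where $\psi_0\in\Lambda^4\mathcal C^*$.

\begin{proposition}\label{prop:examples}
For $\epsilon=\pm1$, the metric $g_\epsilon$ is Einstein of signature $(3,4)$ and admits a left-invariant Killing spinor. Every Killing spinor is a multiple of it, and the cone has holonomy algebra $\lie{spin}(4,3)$. The group $S_\epsilon$ contains a cocompact lattice.
\end{proposition}
\begin{proof}
Equations \eqref{eqn:S} define a unimodular solvable Lie algebra. Set
\begin{gather*}
\varphi=10e^{567}+e^5\wedge\omega_1+e^6\wedge\omega_2+e^7\wedge\omega_3,\\
\omega_1=-10(e^{13}+\epsilon e^{24}),\quad\omega_2=10(e^{14}-e^{23}),\quad\omega_3=e^{12}+e^{34}+2e^{14}+2e^{23}.
\end{gather*}
Then $(\omega_i\wedge\omega_j)=\operatorname{diag}(-200\epsilon,-200,10)\,e^{1234}$, so $\varphi$ is stable. From \eqref{eqn:S} we compute
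\begin{gather*}
d(e^{567})=e^{56}\wedge(e^{12}+e^{34}),\qquad d(e^5\wedge\omega_1)=d(e^6\wedge\omega_2)=10e^{56}\wedge(e^{14}+e^{23}),\\
d(e^7\wedge\omega_3)=2e^{1234}-6e^{56}\wedge\omega_3-\tfrac\epsilon5e^{67}\wedge\omega_1-\tfrac15e^{75}\wedge\omega_2.
\end{gather*}
Therefore
\[d\varphi=2e^{1234}-\tfrac\epsilon5e^{67}\wedge\omega_1-\tfrac15e^{75}\wedge\omega_2+4e^{56}\wedge\omega_3.\]
This has the form \eqref{eqn:dual}, with $\omega^i\wedge\omega_i=40e^{1234}$ for each $i$. So $\varphi$ is nearly parallel. Its metric is proportional to $g_\epsilon$, because
\[(\iota_u\varphi)^2\wedge\varphi=120000\,\epsilon\,g_\epsilon(u,u)\,e^{1234567}.\]
Hence $g_\epsilon$ is Einstein, and the left-invariant spinor determined by $\varphi$ is Killing \cite{Kath}.

By Proposition~\ref{prop:reduction}, $\lie k=\lie{spin}(7,\C)$. The complexified holonomy algebra of the cone is the ideal of $\lie k$ generated by the curvature operators \cite[X.4]{KN}. It is nonzero, since otherwise $x\mapsto\nabla_x$ would be a homomorphism and $\lie k$ would be solvable. So the holonomy algebra is $\lie{spin}(4,3)$, which fixes a single line of spinors.

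To construct a lattice, choose $A=se_5$ so that $\exp\ad A$ acts on $\Span{e_1,e_2}$ by a conjugate of a hyperbolic element of $\mathrm{SL}(2,\Z)$. Set $B=se_6$ if $\epsilon=1$, and $B=2\pi e_6$ if $\epsilon=-1$. Then $\exp\ad A$ and $\exp\ad B$ preserve lattices $L_1\subset\Span{e_1,e_2}$ and $L_2\subset\Span{e_3,e_4}$. Rescale these so that $[L_i,L_i]=\Z[A,B]$. The set
\[\Gamma_0=\exp\bigl(L_1\oplus L_2\oplus\tfrac12\Z[A,B]\bigr)\]
is a lattice in the nilradical, a five-dimensional Heisenberg group. It is normalized by $\exp A$ and $\exp B$ and contains their commutator. These two elements and $\Gamma_0$ generate a cocompact lattice.
\end{proof}

\begin{remark}
The nilradical of $S_\epsilon$ equals the derived algebra, and its orthogonal complement $\Span{e_5,e_6}$ is not a subalgebra. So these solvmanifolds have no standard decomposition in the sense of \cite{CRS}.
\end{remark}

\section{Abelian ideals and nearly parallel structures}\label{sec:ideals}

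In this section we determine the complex Lie algebras that can occur in dimension seven. Throughout, $\g$ is a complex unimodular solvable Lie algebra with a stable three-form $\varphi$ satisfying \eqref{eqn:NP}. We set $\psi=d\varphi$ and define $\vol$ by $\varphi\wedge\psi=7\vol$.

Let an endomorphism $D$ of $\g$ act on forms as the derivation that extends its transpose. Up to scale, the trace is the only $\Gtwo$-invariant linear form on endomorphisms. Hence
\begin{equation}\label{eqn:euler}
D\varphi\wedge\psi=3(\Tr D)\vol.
\end{equation}
In the coframe \eqref{eqn:normal}, the wedge product with $\psi$ sends each $z\wedge x^i\wedge y^i$ to $\vol$, and each of $x^{123},y^{123}$ to $2\vol$. By unimodularity, $\gamma\wedge d\gamma'$ is symmetric in the three-forms $\gamma,\gamma'$.

The first lemma is a special case of the obstruction in \cite{CR}.

\begin{lemma}\label{lemma:derivations}
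Every derivation $D$ of $\g$ is traceless.
\end{lemma}
\begin{proof}
Since $D$ commutes with $d$, we have
\[7(\Tr D)\vol=D(\varphi\wedge d\varphi)=2D\varphi\wedge d\varphi=6(\Tr D)\vol.\qedhere\]
\end{proof}

Let $\lie a$ be an abelian ideal of dimension $l$, and set $\lie q=\g/\lie a$. Suppose that a derivation of $\lie q\ltimes\lie a$ preserves both factors and acts as zero on $H^2(\lie q,\lie a)$. Then it lifts to a derivation of $\g$, so it is traceless. In particular,
\begin{equation}\label{eqn:summand}
H^2(\lie q,M)\neq0\quad\text{for every nonzero direct summand $M$ of the $\lie q$-module $\lie a$.}
\end{equation}
Recall that $\lie q$ acts as zero on its cohomology. So $H^2(\lie q,M)$ vanishes if some element of $\lie q$ acts invertibly on $\Lambda^2\lie q^*\otimes M$.

We write $\chi_{\lie a}(w)=\Tr(\ad w|_{\lie a})$. A complement to $\lie a$ gives a decomposition $\varphi=\varphi_0+\dots+\varphi_3$, where $\varphi_i$ has degree $i$ in $\lie a^*$. Define numbers $b_{ij}$ and $P_i$ by
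\[\varphi_i\wedge d\varphi_j=b_{ij}\vol,\qquad\varphi_i\wedge\psi=P_i\vol.\]
Then $b_{ij}=b_{ji}$. Since $d$ lowers the degree in $\lie a^*$ by zero or one, $b_{ij}=0$ unless $i+j\in\{l,l+1\}$. Applying \eqref{eqn:euler} to the projection onto $\lie a$, we have
\begin{equation}\label{eqn:P}
P_i=\sum_jb_{ij},\qquad\sum_iP_i=7,\qquad\sum_i iP_i=3l.
\end{equation}

\begin{lemma}\label{lemma:three}
There is a constant $c_0\neq0$ such that $g(\chi_{\lie a},\chi_{\lie a})=c_0$ for every three-dimensional abelian ideal $\lie a$ with $\varphi|_{\lie a}\neq0$.
\end{lemma}
\begin{proof}
First let $\lie a=\Span{a_1,a_2,a_3}$ be any subspace with $\varphi|_{\lie a}\neq0$. It has a unique complement for which $\varphi_2=0$, namely $\{w\mid(\iota_w\varphi)|_{\lie a}=0\}$. Define $P_3$ using this complement, and set
\[\tau=\psi(\cdot,a_1,a_2,a_3)/\varphi(a_1,a_2,a_3).\]
We claim that $P_3=1+c\,g(\tau,\tau)$, where $c\neq0$ does not depend on $\lie a$.

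It suffices to check this for generic $\lie a$. Then $\tau$ is non-null, and we can take $z\propto\tau$ in \eqref{eqn:normal}. So $\lie a$ is a Lagrangian subspace of $\ker z$. Generically it is the graph of a nondegenerate symmetric matrix, and using $\mathrm{SL}(3,\C)$ we can assume that $\lie a=\{z=0,\ y^i=kx^i\}$. The complement is $\{x^i+k^2y^i=0\}$, and
\[\varphi_3=\frac{\bigwedge_i(x^i+k^2y^i)}{(1+k^3)^2},\qquad P_3=\frac{2(1+k^6)}{(1+k^3)^2}=1+\Bigl(\frac{1-k^3}{1+k^3}\Bigr)^2.\]
On the other hand, $\tau$ is a fixed nonzero multiple of $\frac{1-k^3}{1+k^3}z$. This proves the claim.

If $\lie a$ is an abelian ideal, then $\tau=-\chi_{\lie a}$ by \eqref{eqn:restrict}. Moreover $P_0=b_{03}$, $P_1=b_{13}$, $P_2=0$ and $P_3=b_{03}+b_{13}$. So $P_3=7/2$, and $c_0=5/(2c)$.
\end{proof}

\begin{lemma}\label{lemma:four}
If $\lie a$ is a four-dimensional abelian ideal, then the map $\lie q\to\Lambda^3\lie a^*$, $w\mapsto w\cdot(\varphi|_{\lie a})$, is injective.
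\end{lemma}
\begin{proof}
We have $P_0=0$, $P_1=b_{13}$, $P_2=b_{22}+b_{23}$ and $P_3=b_{13}+b_{23}$. If $\varphi|_{\lie a}$ were zero, \eqref{eqn:P} would give $P_2=7$ and $2P_2=12$. So $\varphi|_{\lie a}\neq0$.

Suppose that the map is not injective. By \eqref{eqn:restrict}, $\psi$ vanishes on a five-dimensional subspace containing $\lie a$. The annihilator of this subspace is a plane of one-forms with zero cross product. Such planes form a single $\Gtwo$-orbit, so we can assume that it is $\Span{x^1,y^2}$.

Let $\beta$ be a third one-form defining $\lie a$. On $\{x^1=y^2=0\}$ we have $\varphi=z\wedge x^3\wedge y^3$, so $\beta$ has a nonzero component in $\Span{y^1,x^2}$. The stabilizer of the plane is a parabolic subgroup. Its Levi factor acts as $\mathrm{GL}(2,\C)$ on $\Span{y^1,x^2}$, and its root subgroups move $y^1$ in each of the directions $z,x^3,y^3$. So we can assume that $\lie a=\{x^1=y^1=y^2=0\}$. With the coordinate complement,
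\begin{gather*}
\varphi_3=z\wedge x^3\wedge y^3,\qquad\varphi_2=-x^2\wedge(z\wedge y^2+x^{13}),\\
\varphi_1=z\wedge x^1\wedge y^1+y^{123}.
\end{gather*}
Hence $(P_1,P_2,P_3)=(3,3,1)$ and $b_{22}=5$.

Let $Z,X_i,Y_i$ be the dual basis. Then $\varphi_2\wedge d\varphi_2=2x^2\wedge dx^2\wedge z\wedge y^2\wedge x^{13}$, so $x^2([Y_1,Y_3])\neq0$. On the other hand, \eqref{eqn:normal} and \eqref{eqn:restrict} show that $Y_1$ annihilates $\varphi|_{\lie a}$. They also show that $\g\cdot(\varphi|_{\lie a})$ corresponds to $\Span{Z,Y_3}$ under $\Lambda^3\lie a^*=\lie a\otimes\Lambda^4\lie a^*$. Therefore $\ad Y_1$ preserves $\Span{Z,Y_3}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nofour}
The Lie algebra $\g$ has no abelian ideal of dimension four.
\end{proposition}
\begin{proof}
Let $\lie a$ be such an ideal. Write $\varphi|_{\lie a}$ as the contraction of a vector $v\in\lie a$ with a volume form on $\lie a$. By Lemma~\ref{lemma:four}, the space
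\[T=\{wv-\chi_{\lie a}(w)v\mid w\in\lie q\}\]
has dimension three. Invariant hyperplanes $\lie b\subset\lie a$ exist by Lie's theorem. By Lemma~\ref{lemma:three}, each of them satisfies one of the following:
\begin{enumerate}
\item[(H1)] $v\notin\lie b$ and $g(\chi_{\lie b},\chi_{\lie b})=c_0\neq0$;
\item[(H2)] $v\in\lie b$ and $T=\lie b$.
\end{enumerate}

If $\lie q$ is nilpotent, its generalized weight spaces in $\lie a$ are direct summands. By \eqref{eqn:summand}, $\lie q$ then acts nilpotently on $\lie a$. This is incompatible with both (H1) and (H2).

Therefore $\lie q=\C H\ltimes\lie u$, where $\lie u=\Span{p,q}$ is abelian and $H$ has eigenvalues $\alpha\neq0$ and $\beta$ on $\lie u$. We take $p,q$ to be corresponding eigenvectors of the semisimple part of $H$. Set $s=\alpha+\beta$; unimodularity gives
\[\chi_{\lie a}(H)=-s.\]
From now on, a \emph{weight} is an eigenvalue of $H$. By \eqref{eqn:summand},
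\begin{equation}\label{eqn:resonance}
\text{every nonzero direct summand of $\lie a$ has a weight in $\{\alpha,\beta,s\}$.}
\end{equation}

The ideal $\lie u$ acts nilpotently on $\lie a$. Indeed, either $\lie u=[\lie q,\lie q]$, or $p\in[\lie q,\lie q]$ and $q$ is central; in the latter case, \eqref{eqn:summand} applies to the generalized eigenspaces of $q$. So the preimage $\lie n\subset\g$ of $\lie u$ is a nilpotent ideal, and all the $\chi_{\lie b}$ vanish on it. Notice that $\dim\lie uv=2$. In case (H2), $v$ generates $\lie b$ as a $\lie u$-module, and the weight of $\lie b/\lie u\lie b$ is different from $-s$. We set $\lie a'=\lie u\lie a$ and distinguish three cases.

\smallskip
\emph{Case 1: $\beta=0$.} Normalize $\alpha=1$. The generalized eigenspaces of a maximal string of consecutive weights add up to a direct summand. By \eqref{eqn:resonance}, the weights of $\lie a$ form a single string containing $0$ or $1$. Their sum is $-1$, so they are $(0,0,0,-1)$ or $(1,0,-1,-1)$. There is then an invariant hyperplane $\lie b$ such that $\lie a/\lie b$ has weight $-1$. It has $\chi_{\lie b}=0$, so it satisfies (H2), and the lowest weight of $\lie b$ is not $-1$. Thus $\lie b$ has weights $(0,0,0)$. This gives $pv=0$, contradicting $\dim\lie uv=2$.

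\smallskip
\emph{Case 2: $\beta\neq0$ and $\dim\lie a'=3$.} Here $\lie a\cong\C[p,q]/I$ is a cyclic $\lie u$-module. Choose a generator $a$ in a generalized eigenspace, of weight $t$.

If $\lie u^3\lie a\neq0$, we can assume that $p$ is a single Jordan block. Then $q$ can be taken to be $p^2$ or $p^3$, so $\beta=2\alpha$ or $\beta=3\alpha$. The weights of $\lie a$ are $t+j\alpha$, $0\leq j\leq3$, and their sum is $-s$. So $t=-\frac94\alpha$ or $t=-\frac52\alpha$, contradicting \eqref{eqn:resonance}.

Otherwise $\lie u^2\lie a$ is a line, and $u\mapsto u^2a$ is a quadratic form of rank two or one on $\lie u$. Accordingly, for a suitable choice of $p,q$,
\[I=(p^2,q^2),\quad t=-\tfrac34s,\qquad\text{or}\qquad I=(pq,q^2,p^3),\quad t=-\alpha-\tfrac12\beta.\]
Since $\dim\lie u\lie a'=1$, the hyperplane $\lie a'$ satisfies (H1), whence $t\neq-s$. In particular $s\neq0$ in the first case. In both cases the weight $t$ is simple, so $H$ preserves the grading $\lie a=\C a\oplus\lie ua\oplus\lie u^2a$.

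By the Hochschild--Serre sequence, $H^2(\lie q,\lie a)$ is an extension of the $H$-invariants of $H^2(\lie u,\lie a)$ by the $H$-coinvariants of $H^1(\lie u,\lie a)$. The Koszul complex gives
\[H^2(\lie u,\lie a)=\C a\otimes\Lambda^2\lie u^*,\qquad H^1(\lie u,\lie a)=(I/\lie uI)\otimes\C a\otimes\Lambda^2\lie u^*.\]
So the classes are indexed by the monomial $1$ and the listed generators of $I$, and a monomial can contribute only if its weight is $s-t$.

All the contributing monomials have the same degree. Indeed, if $1$ and a generator both contribute, then the generator is $pq$ and $s=t=0$, which has been excluded. If $p^3$ contributes, then $2\alpha=3\beta$, and its weight differs from those of $pq$ and $q^2$.

Let $k\in\{0,2,3\}$ be this common degree. Consider the derivation of $\lie q\ltimes\lie a$ equal to $0$ on $H$, to $1$ on $\lie u$, and to $j+2-k$ on $\lie u^ja$. It acts as zero on $H^2(\lie q,\lie a)$ and has trace $14-4k\neq0$, a contradiction.

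\smallskip
\emph{Case 3: $\beta\neq0$ and $\dim\lie a'=2$.} Let $t_1,t_2$ be the weights of $\lie a/\lie a'$. The quadratic map $\Delta(a)=pa\wedge qa\in\Lambda^2\lie a'$ is nonzero at $v$, and it descends to $\lie a/\lie a'$. The last assertion is clear if $\lie u\lie a'=0$. Otherwise there is a basis $p',q'$ of $\lie u$ with $q'\lie a'=0$. Then $p'q'=0$ gives $q'\lie a\subset p'\lie a'$, and the assertion follows. Thus $\Lambda^2\lie a'$ has weight $s+t_i+t_j$ for some $i,j\in\{1,2\}$, and
\begin{equation}\label{eqn:sum}
t_1+t_2+t_i+t_j=-2s.
\end{equation}

We claim that if some $\lie b$ satisfies (H1), then $s\in\{t_1,t_2\}$. Take $z\propto\chi_{\lie b}$ in \eqref{eqn:normal}. Then $\lie n=\ker z$, and $\omega^2$ is exact on $\lie n$. Since $\lie n$ is unimodular, $\omega^2\wedge\gamma\wedge\gamma'=0$ for all closed one-forms $\gamma,\gamma'$ on $\lie n$. So these forms make up an isotropic subspace, and $\dim[\lie n,\lie n]\geq3$. The bracket therefore induces a nonzero map $\Lambda^2\lie u\to\lie a/\lie a'$, which proves the claim.

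Suppose that all invariant hyperplanes satisfy (H1), and let $t_1=s$. The values $\chi_{\lie b}(H)$ are $-s-t_1$ and $-s-t_2$. By (H1), they are nonzero and have the same square. So $s\neq0$ and $t_2\in\{s,-3s\}$. Both possibilities contradict \eqref{eqn:sum}.

Therefore some invariant hyperplane $\lie b=\C v\oplus\lie a'$ satisfies (H2). Let $t_1\neq-s$ be the weight of $\lie b/\lie a'$. Since $\Delta(v)\neq0$, the weights of $\lie n$ are
\[\alpha,\quad\beta,\quad t_1,\quad t_1+\alpha,\quad t_1+\beta,\quad t_2=-2s-3t_1.\]
Let $h$ be a function on the set of weights, such that $h(\mu+\mu')=h(\mu)+h(\mu')$ whenever the generalized eigenspaces of $\mu,\mu'$ in $\lie n$ have nonzero bracket. Then $h$ defines a derivation of $\g$ that annihilates a lift of $H$. We will find a nonnegative, nonzero such $h$, contradicting Lemma~\ref{lemma:derivations}.

If $t_1=t_2$, then $s\neq0$, and the weights of $\lie a$ are $-s/2$ and $\pm(\alpha-\beta)/2$. By \eqref{eqn:resonance}, $(\alpha,\beta)=(1,\pm3)$ up to scale and order. For $(1,3)$, the weights of $\lie n$ are $1,3,-2,-1,1,-2$; we take $h=1$ on odd weights and $h(-2)=0$. For $(1,-3)$, they are $1,-3,1,2,-2,1$; we take $h=1$ on odd weights and $h(\pm2)=2$.

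If $t_1\neq t_2$, there is a second invariant hyperplane, and it satisfies (H1). So $s\in\{t_1,t_2\}$. Since $t_2=s$ would give $t_1=-s$, we have $t_1=s\neq0$. The weights of $\lie n$ are then
\[\alpha,\quad\beta,\quad s,\quad s+\alpha,\quad s+\beta,\quad-5s.\]
If $-5s\notin\{\alpha,\beta,2\alpha,2\beta,s+\alpha,s+\beta\}$, then $-5s$ is a simple weight, whose eigenvector is central in $\lie n$ and not in $[\lie n,\lie n]$. We take $h$ to be the indicator function of $-5s$. Otherwise $(\alpha,\beta)$ is $(5,-6)$, $(5,-7)$ or $(6,-7)$ up to scale and order. Each weight $\mu$ is then congruent to $h(\mu)\alpha$ modulo $\alpha-\beta$ for a unique $h(\mu)\in\{1,2,3\}$. This $h$ is additive, because $\alpha-\beta\geq11$ is prime to $\alpha$.
\end{proof}

\begin{proposition}\label{prop:algebra}
The Lie algebra $\g$ has a coframe $x,y,u_\pm,w_\pm,\zeta$ such that
\begin{equation}\label{eqn:algebra}
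\begin{gathered}
dx=dy=0,\qquad du_\pm=\pm x\wedge u_\pm,\qquad dw_\pm=\pm y\wedge w_\pm,\\
d\zeta=u_+\wedge u_-+w_+\wedge w_-+x\wedge y.
\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
Let $\lie a$ be an abelian ideal of dimension three. It is maximal by Proposition~\ref{prop:nofour}. So $\lie q$ is a four-dimensional Lie algebra of upper triangular matrices, relative to some basis $a_1,a_2,a_3$ of $\lie a$. Denote the diagonal entries by $t_1,t_2,t_3$, the matrix units by $E_{ij}$, and the ideal of strictly upper triangular elements of $\lie q$ by $\lie u$. By unimodularity, the sum of $t_1+t_2+t_3$ and the weights of $\lie u$ vanishes on $\lie q$. This linear form equals $3$ on the identity matrix. So the diagonal parts of the elements of $\lie q$ lie in a plane not containing the identity, and $\dim\lie u\geq2$.

Suppose that $\dim\lie u=3$. Then $\lie q=\C H\ltimes\lie u$ with $H$ diagonal. Every diagonal matrix acts on $\lie q\ltimes\lie a$ as a derivation of trace $3t_1+t_2-t_3$. By Kostant's theorem \cite{Kostant}, the weights of the diagonal matrices on $H^1(\lie u,\lie a)\oplus H^2(\lie u,\lie a)$ are
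\[-t_1+2t_2,\quad t_1-t_2+t_3,\quad-2t_1+2t_2+t_3,\quad-t_1-t_2+3t_3.\]
The weights of $H^2(\lie q,\lie a)$ are those among them that vanish on $H$, so they span a space of dimension at most two. The determinants of $3t_1+t_2-t_3$ with the six pairs of weights are $8,5,18,-12,-8,22$. Hence some diagonal matrix acts as zero on $H^2(\lie q,\lie a)$ and has nonzero trace on $\lie q\ltimes\lie a$, which is impossible.

So $\dim\lie u=2$, and the diagonal parts fill the plane. We have $\lie u=\Span{E_{13},aE_{12}+bE_{23}}$ for some $a,b$. If $ab\neq0$, the plane is $t_1-t_2=t_2-t_3$, which contains the identity. Therefore either
\[\lie u=\Span{E_{13},E_{23}},\quad t_3=2(t_1+t_2),\qquad\text{or}\qquad\lie u=\Span{E_{12},E_{13}},\quad t_1=0.\]
In both cases $\lie q$ contains a matrix with distinct eigenvalues. Diagonalizing it, we get $\lie q=\lie t\ltimes\lie u$ with $\lie t$ diagonal.

In the first case, $\lie t$ has no zero weight on $\Lambda^2\lie q^*\otimes\lie a$, contradicting \eqref{eqn:summand}. In the second case, the zero weight space is the line $\Lambda^2\lie t^*\otimes a_1$. The class of the extension is nonzero, since otherwise the projection onto $\lie a$ would be a derivation. This gives \eqref{eqn:algebra}.
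\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section we solve \eqref{eqn:NP} on the real forms of the Lie algebra \eqref{eqn:algebra}, and conclude the classification.

Let $\g$ be such a real form, with a nearly parallel three-form $\varphi$. The derived algebra $\lie n$ is a five-dimensional Heisenberg algebra. Its center $\R\xi$ is also the center of $\g$.

\begin{lemma}\label{lemma:splitting}
The space $\mathcal A=\lie n^\perp\oplus\R\xi$ is a nondegenerate associative subspace and a subalgebra. Its orthogonal complement $\mathcal C$ satisfies $[\mathcal A,\mathcal C]\subset\mathcal C$.
\end{lemma}
\begin{proof}
Let $X,Y$ be a basis of the annihilator of $\lie n$. Since $[\lie n,\lie n]=\R\xi$ is central, $\iota_\xi d\varphi$ vanishes on $\lie n$. In other words $\iota_\xi(X\wedge Y\wedge\psi)=0$, which says that the cross product $X^\sharp\times Y^\sharp$ is a multiple of $\xi$.

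In the coframe \eqref{eqn:algebra}, with $\zeta(\xi)=1$, write $d=d'+x\wedge y\wedge\iota_\xi$. Then $d'$ also defines a unimodular Lie algebra. Let $D$ act as $0$ on $x,y$, as $1$ on $u_\pm,w_\pm$, and as $2$ on $\zeta$. It has trace $6$, commutes with $d'$, and satisfies $[D,\iota_\xi]=-2\iota_\xi$. Set $Q=\varphi\wedge x\wedge y\wedge\iota_\xi\varphi$. Arguing as in Lemma~\ref{lemma:derivations}, we find
\[18\vol=D\varphi\wedge d\varphi=3\varphi\wedge d'\varphi+4Q=21\vol+Q.\]
So $Q\neq0$. By $\Gtwo$-invariance, $Q$ is a multiple of $g(X^\sharp\times Y^\sharp,\xi)\vol$. Hence $X^\sharp\times Y^\sharp$ is a non-null multiple of $\xi$, and $\mathcal A$ is nondegenerate and associative.

Now let $\zeta$ denote the multiple of $\xi^\flat$ with $\zeta(\xi)=1$. Then $\varphi$ has the form \eqref{eqn:associative} with $(\theta^i)=(X,Y,\zeta)$, and
\begin{equation}\label{eqn:orthogonal}
\omega_1\wedge\omega_3=\omega_2\wedge\omega_3=0,\qquad\omega_3^2\neq0.
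\end{equation}
Since $\lie n=\mathcal C\oplus\R\xi$, the structure equations are
\begin{gather*}
d\zeta=\kappa+c\,X\wedge Y+X\wedge l_1+Y\wedge l_2,\\
du=X\wedge T_Xu+Y\wedge T_Yu+u(w)\,X\wedge Y,\qquad u\in\mathcal C^*,
\end{gather*}
for some $\kappa\in\Lambda^2\mathcal C^*$, $l_i\in\mathcal C^*$, $w\in\mathcal C$ and endomorphisms $T_X,T_Y$ of $\mathcal C^*$. The part of $d\varphi$ of odd degree in $\mathcal C^*$ is
\[(X\wedge l_1+Y\wedge l_2)\wedge\omega_3-\zeta\wedge X\wedge Y\wedge\iota_w\omega_3.\]
It vanishes by \eqref{eqn:dual}. As $\omega_3$ is nondegenerate, $l_1=l_2=0$ and $w=0$.
\end{proof}

\begin{proposition}\label{prop:uniqueness}
The Lie algebra $\g$ is that of $S_1$ or $S_{-1}$. On each of them, the nearly parallel three-form is unique up to scale and automorphisms.
\end{proposition}
\begin{proof}
We keep the notation of the last part of the previous proof, and complexify. Let $u_\pm,w_\pm\in\mathcal C^*\otimes\C$ be eigenforms with weights $\pm x,\pm y$, normalized so that $\kappa=u_+\wedge u_-+w_+\wedge w_-$. Choose $X=x+y$ and $Y=x-y$. With respect to the wedge product, $\Lambda^2\mathcal C^*\otimes\C$ is the orthogonal sum of the planes
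\begin{gather*}
L_0=\Span{u_+\wedge u_-,\,w_+\wedge w_-},\\
L_X=\Span{u_+\wedge w_+,\,u_-\wedge w_-},\qquad L_Y=\Span{u_+\wedge w_-,\,u_-\wedge w_+}.
\end{gather*}
The operator $T_X$ is skew-symmetric, vanishes on $L_0\oplus L_Y$, and squares to the identity on $L_X$. The same holds with $X$ and $Y$ exchanged.

Decompose $\omega_3=a_0+a+b$ accordingly, and set $a'=T_Xa$, $b'=T_Yb$. Then
\begin{gather*}
d\varphi=\kappa\wedge a_0+Y\wedge\zeta\wedge b'-\zeta\wedge X\wedge a'+X\wedge Y\wedge\omega^3,\\
\omega^3=m\kappa+c\,\omega_3+T_X\omega_2-T_Y\omega_1.
\end{gather*}
Compare this with \eqref{eqn:dual}. The forms $a',b',\omega_3$ are mutually orthogonal, and they must be a basis of $\Span{\omega_1,\omega_2,\omega_3}$. By \eqref{eqn:dual} and \eqref{eqn:orthogonal}, it follows that
\[\omega_2=\rho a',\qquad\omega_1=-\rho'b',\qquad\omega^3\in\C\omega_3,\]
with $\rho,\rho'\neq0$. Since $\omega^3=c\,\omega_3+m\kappa+\rho a+\rho'b$, we get $\rho'=\rho$ and $m\kappa=\rho a_0$.

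The forms $a_0$ and $\kappa$ are real, so we can rescale $\varphi$ to have $a_0=\kappa$ and $m=\rho$. The remaining conditions in \eqref{eqn:dual} are
\[2\rho\kappa^2=\rho a^2=\rho b^2=(c+\rho)(\kappa^2+a^2+b^2).\]
They are equivalent to
\begin{equation}\label{eqn:solution}
a^2=b^2=2\kappa^2,\qquad\rho=-\tfrac53c.
\end{equation}
So $\varphi$ is determined by $a$ and $b$. Writing
\[a=a_+u_+\wedge w_++a_-u_-\wedge w_-,\qquad b=b_+u_+\wedge w_-+b_-u_-\wedge w_+,\]
the conditions on them become $a_+a_-=-2$ and $b_+b_-=2$.

It remains to impose that $\varphi$ is real. Complex conjugation permutes $\pm x,\pm y$, so it either preserves the planes $L_X,L_Y$ or exchanges them.

Suppose that it preserves them. By \eqref{eqn:solution}, the three planes $L_0,L_X,L_Y$ contain real vectors whose squares have the same sign. The wedge product has signature $(3,3)$, so each plane is indefinite. A nonzero real skew-symmetric operator on an indefinite plane has real eigenvalues. So $X$ and $Y$ are real, we can take $u_\pm,w_\pm$ real, and $\g$ is the Lie algebra of $S_1$. The automorphisms
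\begin{equation}\label{eqn:torus}
u_\pm\mapsto s^{\pm1}u_\pm,\qquad w_\pm\mapsto t^{\pm1}w_\pm,
\end{equation}
with $s,t\in\R^*$, reduce the solution to $a_+=1$, $b_+=\pm1$. The automorphism
\[(x,y,\zeta,u_\pm,w_\pm)\mapsto(y,x,-\zeta,\pm w_\pm,\pm u_\pm)\]
replaces $(a_+,b_+)$ with $(a_+,-b_-)$, so the two signs are equivalent.

Suppose that conjugation exchanges the planes. Up to order, $x$ is real and $y$ is imaginary. Then $\mathcal C$ is the sum of a hyperbolic and an elliptic plane. The coefficient of $x\wedge y$ in $d\zeta$ can be normalized by rescaling $\zeta$ and $\mathcal C^*$ and changing the sign of $x$. So $\g$ is the Lie algebra of $S_{-1}$. In this case $b=\bar a$, and $\varphi$ is determined by $a_+\in\C^*$. The real automorphisms \eqref{eqn:torus} now have $s\in\R^*$ and $|t|=1$, and they act transitively on the values of $a_+$.
\end{proof}

\begin{theorem}\label{thm:main}
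Let $G$ be a connected, simply connected, unimodular solvable Lie group of dimension at least two, with a left-invariant metric $g$ of any signature. Then $(G,g)$ admits a Killing spinor if and only if, after multiplying $g$ by a nonzero real constant, it is isometrically isomorphic to $(S_1,g_1)$ or $(S_{-1},g_{-1})$.

In both cases the metric is Einstein, the Killing spinor is left-invariant and unique up to scale, and the cone has holonomy algebra $\lie{spin}(4,3)$.
\end{theorem}
\begin{proof}
Suppose that there is a Killing spinor. By Propositions~\ref{prop:reduction} and~\ref{prop:six}, $G$ has dimension seven and $g$ is induced, up to scale, by a left-invariant nearly parallel three-form. By Propositions~\ref{prop:algebra} and~\ref{prop:uniqueness}, $G$ is isomorphic to some $S_\epsilon$, and the three-form is equivalent to a multiple of the one in Proposition~\ref{prop:examples}. That proposition gives the converse and the remaining assertions.
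\end{proof}

The two groups are not isomorphic, since $S_1$ is completely solvable and $S_{-1}$ is not. Neither of them is nilpotent, and nilpotent groups are unimodular. We obtain:

\begin{corollary}
No left-invariant pseudo-Riemannian metric on a nilpotent Lie group of dimension at least two admits a Killing spinor.
\end{corollary}

A Lie group containing a lattice is unimodular, and left-invariant spinors descend to left quotients. Together with Proposition~\ref{prop:examples}, this gives:

\begin{corollary}
Let $\Gamma$ be a lattice in a simply connected solvable Lie group $G$ of dimension at least two. The compact manifold $\Gamma\backslash G$ has an invariant pseudo-Riemannian metric with a Killing spinor, for some spin structure, if and only if $G$ is isomorphic to $S_1$ or $S_{-1}$. Both groups occur.
\end{corollary}

\end{document}
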